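\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mct}{\mathcal M^{\mathrm{ct}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\PEff}{\overline{\operatorname{Eff}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pt}{\mathrm{pt}}

\title{Round sections of the pseudoeffective cones of $\overline{\mathcal M}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the closed cone of effective codimension-$k$ cycles in $\Mb_{g,n}$ has a circular cone as a linear section when
\begin{itemize}
\item $g\geq1$, $n\geq2$ and $1\leq k\leq 2g+n-4$,
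\item $g\geq3$, $n=1$ and $2\leq k\leq 2g-4$, or
\item $g\geq6$, $n=0$ and $4\leq k\leq 2g-7$.
\end{itemize}
These cones therefore have uncountably many extremal rays, and only countably many of the rays contain the class of a cycle. In each fixed positive genus, the cone of positive semidefinite matrices of any size is a section of the cone of divisors once $n$ is large.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about the moduli space of curves is whether its cones of cycles can be described by listing extremal subvarieties. In many cases no finite list suffices. The purpose of this paper is to show that, for the closed cones, no countable list suffices either. We do so by computing certain linear sections exactly and finding that they are round.

Chen and Coskun \cite{CC1} found infinitely many extremal divisors in $\Mb_{1,n}$ for $n\geq3$. Mullane obtained infinitely many from the strata of canonical divisors for $g\geq2$ and $n\geq g+1$ \cite{M1}. He later proved that the closed cone of divisors is not polyhedral for all $g\geq2$ and $n\geq2$ \cite{M3}. For genus zero see \cite{CLTU,Br}. In higher codimension, building on \cite{CC2}, Mullane \cite{M2} produced infinitely many extremal cycles in three ranges: $k=2$ with $g\geq3$ and $n\geq g-1$; $k\leq\min(n-g,g)$ with $g\geq2$; and $k\leq n-2$ with $g=1$. Further non-polyhedrality results are due to Choi \cite{Ch}. Extremal rays spanned by subvarieties are necessarily countable in number, and in higher codimension they need not stay extremal in the closure $\PEff^k(\Mb_{g,n})$ of the effective cone.

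We say that a cone has a \emph{round section} if its intersection with some three-dimensional subspace is linearly isomorphic to the cone of positive semidefinite $2\times2$ matrices. In \S\ref{sec:interior} we prove two results on divisors.

\begin{thm}\label{thm:div}
$\PEff^1(\Mb_{g,n})$ has a round section for $g\geq2$, $n\geq2$ and for $g=1$, $n\geq3$.
\end{thm}

\begin{thm}\label{thm:psd}
Let $g\geq1$, $r\geq2$ and $n\geq(r-2)g+3$. The cone of positive semidefinite $r\times r$ matrices is a linear section of $\PEff^1(\Mb_{g,n})$.
\end{thm}

Thus every pointed spectrahedral cone occurs as a section in every positive genus.

The sections are explicit. A vector $d$ with $\sum d_i=\ell(2g-2)$ determines an Abel--Jacobi map, which vanishes on the stratum $\sum d_ip_i\sim\ell K_C$. The pullback $\theta_d$ of the theta class depends quadratically on $d$. Its class and its semipositivity are due to Hain \cite{Ha}. We show that $\theta_d$ traces out a conic on the boundary of the pseudoeffective cone as $d$ moves in a suitable real plane.

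The model for this is the cone of divisors on a power of an abelian variety \cite{DELV}. When $n\geq g+1$, supporting hyperplanes come from curves in the fibres of the Abel--Jacobi map of a fixed curve, which are essentially the moving curves of \cite{M1}. For $n\leq g$ no such curves exist. We replace them by the class $\lambda_g\theta_d^g$, which we show in \S\ref{sec:nef} to be nef and orthogonal to $\theta_d$. The device of multiplying by $\lambda_g$ to restrict to compact type is borrowed from the theory of Hodge integrals \cite{FP}.

In \S\ref{sec:bdry} we carry the sections into higher codimension by attaching elliptic tails. The use of the contraction of elliptic tails comes from \cite{CC2,M2}. We give a version for closed cones that needs no injectivity statement for the gluing map.

\begin{thm}\label{thm:pointed}
$\PEff^k(\Mb_{g,n})$ has a round section for $g\geq1$, $n\geq2$, $1\leq k\leq2g+n-4$, and for $g\geq3$, $n=1$, $2\leq k\leq2g-4$.
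\end{thm}

This range contains the three ranges of \cite{M2}. Without marked points the tails cannot be told apart, and in \S\ref{sec:unpointed} we break this symmetry with a $\psi$ class.

\begin{thm}\label{thm:unpointed}
$\PEff^k(\Mb_g)$ has a round section for $g\geq6$ and $4\leq k\leq2g-7$.
\end{thm}

\begin{cor}\label{cor:rays}
In all the cases of Theorems \ref{thm:pointed} and \ref{thm:unpointed}, $\PEff^k(\Mb_{g,n})$ has uncountably many extremal rays. Only countably many of them contain a non-zero effective class. In particular $\Eff^k(\Mb_{g,n})$ is not closed.
\end{cor}

For divisors the method needs two marked points. It does not decide whether $\PEff^1(\Mb_g)$ is polyhedral.

\section{Preliminaries}

We work over $\mathbb C$ and compute intersections on the moduli stack.

\subsection{Cones of cycles}

Classes are real and are taken modulo numerical equivalence. A class is \emph{pseudoeffective} if it is a limit of effective classes. It is \emph{nef} if it has non-negative degree on every subvariety of complementary dimension.

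Let $H$ be ample. A non-zero pseudoeffective class has positive $H$-degree, and the pseudoeffective classes of bounded $H$-degree form a compact set \cite{FL}. We will also use the following observation.

\begin{prop}\label{prop:nonzero}
Let $\Gamma$ be a non-zero nef class of dimension $c$. Then $\Gamma\cdot H^c>0$. If $c\geq1$, then $\Gamma\cdot BH^{c-1}>0$ for every big divisor $B$.
\end{prop}

\begin{proof}
There is a subvariety $Z$ of codimension $c$ with $\Gamma\cdot Z>0$. It is a component of a complete intersection of $c$ multiples of $H$, which gives the first claim. For the second, write $B$ as a positive multiple of $H$ plus an effective divisor.
\end{proof}

Let $W$ be a real vector space. We regard $Q\in\Sym^2W$ as a quadratic form $Q(\varphi)$ on $W^\vee$, and write $Q\geq0$ if it is positive semidefinite. Suppose that $Q\mapsto\alpha_Q$ is a linear map such that
\begin{equation}\label{eq:section}
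\alpha_Q\text{ is pseudoeffective}\iff Q\geq0 .
\end{equation}
If $\alpha_Q=0$ then $Q\geq0$ and $-Q\geq0$, so the map is injective. It therefore exhibits the positive semidefinite cone as a linear section, which is round when $\dim W=2$. The next proposition reduces Corollary \ref{cor:rays} to the theorems.

\begin{prop}
If $\PEff^k(\Mb_{g,n})$ has a round section, then it has uncountably many extremal rays, and only countably many of them contain a non-zero effective class.
\end{prop}

\begin{proof}
Let $Q\geq0$ have rank one. The smallest face containing $\alpha_Q$ consists of the pseudoeffective $\beta$ such that $\alpha_Q-\epsilon\beta$ is pseudoeffective for some $\epsilon>0$. By \eqref{eq:section} it contains $\alpha_{Q'}$ only if $Q'$ is a multiple of $Q$. So there are uncountably many faces.

A face of a closed pointed cone is determined by its linear span, and this is spanned by finitely many extremal rays. Hence there are uncountably many extremal rays. An extremal ray containing a non-zero effective class is spanned by a subvariety, so it is rational.
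\end{proof}

\subsection{Tautological classes}

Let $\Delta_0$ be the divisor of curves with a non-separating node, and let $\Mct_{g,n}$ be its complement. Let $\Delta_{h:S}$ be the divisor where a subcurve of genus $h$ carrying the points in $S$ splits off. Put
\[
\kappa=12\lambda-\delta+\sum\psi_i,\qquad A=\kappa-\lambda .
\]
The class $\kappa$ is ample \cite{Co}. Under a gluing morphism, each of $\lambda$, $\kappa$ and $A$ pulls back to the sum of the corresponding classes on the factors. On $\Mb_{1,1}$ the classes $\lambda$, $\psi_1$ and $\kappa$ have degree $1/24$, so $A=0$ there. The class $\psi_1$ is nef with positive top self-intersection, hence big.

The Hodge bundle is nef, so its top Chern class $\lambda_g$ is nef \cite[\S8.2]{La}. The class $\lambda_g$ annihilates every cycle supported in $\Delta_0$, because the Hodge bundle acquires a trivial quotient on $\Mb_{g-1,n+2}$. On a product of moduli spaces glued along separating nodes, $\lambda_g$ pulls back to the product of the top Hodge classes.

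\subsection{Theta classes}

For $g\geq2$ let $V_{g,n}=\RR^n$, and for $d\in V_{g,n}$ put $\ell=\sum d_i/(2g-2)$. For $g=1$ let $V_{1,n}$ be the hyperplane $\sum d_i=0$, and put $\ell=0$. We call $d$ \emph{integral} if $\ell$ and all the $d_i$ are integers. In that case $\mathcal O_C(\sum d_ip_i-\ell K_C)$ defines a morphism
\[
s_d:\Mct_{g,n}\longrightarrow\mathcal X_g
\]
to the universal principally polarised abelian variety. On a reducible curve one first twists the line bundle to have degree zero on each component.

Let $T$ be the symmetric theta class on $\mathcal X_g$, trivialised along the zero section. For any $d\in V_{g,n}$ define
\begin{equation}\label{eq:theta}
\theta_d=-\frac{\ell^2}{2}\kappa+\frac12\sum_i(d_i+\ell)^2\psi_i-\frac12\sum_{h,S}\Bigl(\sum_{i\in S}d_i-\ell(2h-1)\Bigr)^2\delta_{h:S},
\end{equation}
where each separating boundary divisor appears once. We use two known facts.
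\begin{enumerate}
\item[(T1)] For integral $d$, the class $\theta_d$ restricts to $s_d^*T$ on $\Mct_{g,n}$. It is the extension across $\Delta_0$ whose local generators, at a general point of $\Delta_0$, have canonical norm bounded away from $0$ and $\infty$ \cite{Ha,HdJ}.
\item[(T2)] $T^{g+1}=0$ in the rational Chow ring of $\mathcal X_g$ \cite{DM}.
\end{enumerate}
Since $\theta_d$ is quadratic in $d$, there is a linear map $Q\mapsto\theta(Q)$ on $\Sym^2V_{g,n}$ with $\theta(d^2)=\theta_d$. In genus zero all theta classes are taken to be $0$.

The Jacobian of a curve of compact type is the product of the Jacobians of its components, and $T$ is additive on products. This gives the following rules. They hold modulo the classes $\delta_0$ of the source, so they hold exactly after multiplication by the pullback of $\lambda_g$.
\begin{enumerate}
\item[(R1)] Under a forgetful morphism, $\theta_d$ pulls back to $\theta_{(d,0,\dots,0)}$.
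\item[(R2)] Under the gluing morphism onto $\Delta_{h:S}$, the class $\theta_d$ pulls back to $\theta_{d'}+\theta_{d''}$. The vector $d'$ consists of the $d_i$ with $i\in S$, together with the entry at the node that brings the sum to $\ell(2h-2)$. The vector $d''$ is defined in the same way on the other factor.
\end{enumerate}

\section{Nef classes from Abel--Jacobi maps}\label{sec:nef}

We begin by locating the base loci of the theta classes.

\begin{prop}\label{prop:base}
For integral $d$, the stable base locus of $\theta_d+\lambda/2$ is contained in $\Delta_0$.
\end{prop}

\begin{proof}
Consider the $4^g$ theta functions $\vartheta[\varepsilon](\tau,z)$ with half-integral characteristics. They have no common zero, because the functions $\vartheta[\varepsilon](\tau,2z)$ span the base point free system $|4\Theta|$. By the theta transformation formula, their eighth powers are local sections of $8T+4\lambda$ on $\mathcal X_g$ that are permuted by monodromy. Their elementary symmetric functions therefore pull back under $s_d$ to global sections of multiples of $\theta_d+\lambda/2$ on $\Mct_{g,n}$, with no common zero.

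It remains to extend these sections across a general point of $\Delta_0$. Write $Y=\operatorname{Im}\tau$ and $y=\operatorname{Im}z$. Near such a point, choose a symplectic basis in which the vanishing cycle is an $a$-cycle. Then $Y$ is bounded below by a positive definite matrix, and the wedge of the normalised differentials generates $\lambda$. In this frame the canonical norm of $\vartheta[\varepsilon]$ is
\[
e^{-\pi y^tY^{-1}y}\,|\vartheta[\varepsilon](\tau,z)|\ \leq\ \sup_{u\in\RR^g}\sum_{v\in\ZZ^g}e^{-\pi(v+u)^tY(v+u)},
\]
which is bounded. By (T1) the sections extend.
\end{proof}

\begin{prop}\label{prop:nef}
If $Q\geq0$ then $\theta(Q)$ is pseudoeffective. If each of $D_1,\dots,D_a$ is either a nef divisor or a class $\theta_d$ with $d\in V_{g,n}$, then $\lambda_gD_1\cdots D_a$ is nef.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the cone of $\mathbb Q$-divisor classes whose stable base locus lies in $\Delta_0$. For rational $d$, the class $\theta_d$ is the limit of $t^{-2}(\theta_{td}+\lambda/2)$ over large divisible $t$. By Proposition \ref{prop:base} and continuity, $\theta_d$ lies in the closure of $\mathcal C$ for every real $d$. As any $Q\geq0$ is a sum of squares, the first claim follows.

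Nef divisors also lie in the closure of $\mathcal C$, so for the second claim we may assume that all $D_i\in\mathcal C$. We induct on $a$. The case $a=0$ is the nefness of $\lambda_g$. Let $Z$ be a subvariety of dimension $g+a$. If $Z\subset\Delta_0$ then $\lambda_g\cdot Z=0$. Otherwise $D_a$ has an effective representative that does not contain $Z$. Then $D_a\cdot Z$ is effective, and the inductive hypothesis applies to it.
\end{proof}

\begin{prop}\label{prop:vanish}
For all $d,e\in V_{g,n}$ we have $\lambda_g\theta_d^g\,\theta(de)=0$. In particular $\lambda_g\theta_d^{g+1}=0$.
\end{prop}

\begin{proof}
For integral $d$, the class $\theta_d^{g+1}$ vanishes on $\Mct_{g,n}$ by (T1) and (T2). It is therefore supported in $\Delta_0$, and $\lambda_g\theta_d^{g+1}=0$. This identity is polynomial in $d$, so it holds for all $d$. Now differentiate it in the direction $e$.
\end{proof}

\begin{defn}
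Let $W\subset V_{g,n}$ be a subspace with ordered basis $d^1,\dots,d^r$. Put
\[
N=\lambda_g\,\theta_{d^1}^g\cdots\theta_{d^{r-1}}^g,\qquad \Gamma=N\cdot\theta_{d^r}.
\]
We call $W$ \emph{non-degenerate} if $\Gamma\neq0$ for some ordered basis.
\end{defn}

Both $N$ and $\Gamma$ are nef by Proposition \ref{prop:nef}. Let $\varphi\in W^\vee$ be the last vector of the dual basis. Expand $Q\in\Sym^2W$ in the products $d^id^j$. By Proposition \ref{prop:vanish}, the class $N$ kills every term except the one with $i=j=r$, so
\begin{equation}\label{eq:key}
N\cdot\theta(Q)=Q(\varphi)\,\Gamma .
\end{equation}
The class $\Gamma$ depends polynomially on the basis. If $W$ is non-degenerate, then $\Gamma\neq0$ for a general basis, and the vectors $\varphi$ arising from general bases are dense in $W^\vee$.

The main point is that two marked points are enough for non-degeneracy. For $g\geq3$ consider the gluing morphism
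\[
\eta:\Mb_{g-1,2}\times\Mb_{1,2}\longrightarrow\Mb_{g,2},
\]
where $p_1$ lies on the first factor and $p_2$ on the second. By (R2), $\theta_d$ pulls back to $\theta_{d'}+d_2^2\theta_{(1,-1)}$. The map $d\mapsto d'$ preserves $d_1$ and $\ell$, so it is an isomorphism $V_{g,2}\to V_{g-1,2}$ that fixes $(1,-1)$. On $\Mb_{1,2}$ we have $\theta_{(1,-1)}=(\psi_1+\psi_2)/2$, and so $\lambda\theta_{(1,-1)}=1/24$. Since $\lambda_{g-1}\theta_{d'}^g=0$, only one term of the binomial expansion survives:
\begin{equation}\label{eq:bridge}
\eta^*(\lambda_g\theta_d^g)=\frac{g\,d_2^2}{24}\,\bigl(\lambda_{g-1}\theta_{d'}^{g-1}\bigr)\times[\pt].
\end{equation}

\begin{prop}\label{prop:two}
The plane $V_{g,2}$ is non-degenerate for every $g\geq2$.
\end{prop}

\begin{proof}
We take $d^1=(1,-1)$ and induct on $g$. By \eqref{eq:bridge}, the class $\eta^*(\lambda_g\theta_{(1,-1)}^g\theta_e)$ is a positive multiple of $(\lambda_{g-1}\theta_{(1,-1)}^{g-1}\theta_{e'})\times[\pt]$. So it suffices to treat $g=2$.

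On $\Mb_{2,1}$ we have $10\lambda=\delta_0+2\delta_1$, and the Weierstrass divisor has class $\mathcal W=3\psi-\lambda-\delta_1$. Formula \eqref{eq:theta} gives
\[
\theta_{(2)}=4\psi-6\lambda+\tfrac12\delta_0=\tfrac43\mathcal W+2\lambda-\tfrac16\delta_0 .
\]
Pull this back to $\Mb_{2,2}$ and intersect with $\lambda_2\theta_{(1,-1)}^2$, which is nef and kills $\delta_0$. We obtain
\[
\lambda_2\theta_{(1,-1)}^2\theta_{(2,0)}\ \geq\ 2\lambda\lambda_2\theta_{(1,-1)}^2=2\cdot\frac1{5760}\cdot4>0 .
\]
Here $\lambda\lambda_2=1/5760$ on $\Mb_2$. The factor $4$ is the degree of $\theta_{(1,-1)}^2$ on a fibre $C\times C$: the difference map to the Jacobian has degree $2$, and $T^2=2$ there.
\end{proof}

For $g\geq2$ and $n\geq2$, let $W_{g,n}\subset V_{g,n}$ be the plane $d_2=\dots=d_n$. For $n\geq3$, let $W_{1,n}\subset V_{1,n}$ be the plane $d_3=\dots=d_n$.

\begin{prop}\label{prop:examples}
The planes $W_{g,n}$ are non-degenerate. If $r\geq2$ and $n\geq(r-2)g+3$, then $V_{g,n}$ contains a non-degenerate subspace of dimension $r$.
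\end{prop}

\begin{proof}
By (R1), appending zero entries preserves non-degeneracy.

Next, let $W\subset V_{g,n}$ be non-degenerate and put $w=(-g,0,\dots,0,1^g)\in V_{g,n+g}$. We claim that $W\oplus\RR w$ is non-degenerate. Let $\pi$ forget the last $g$ points, and use the basis $w,d^1,\dots,d^r$. The new class is $\theta_w^g\cdot\pi^*\Gamma$. Its pushforward is $c\,\Gamma$, where $c$ is the degree of $\theta_w^g$ on a general fibre of $\pi$. That fibre lies in $\Mct_{g,n+g}$, and $s_w$ maps it onto the Jacobian. Hence $c>0$, which proves the claim.

Starting from $V_{g,2}$ for $g\geq2$, and from the non-degenerate line $V_{1,2}$ for $g=1$, we obtain the second statement. We also see that $V_{1,3}$ is non-degenerate.

Finally, consider the morphism $\Mb_{g,2}\to\Mb_{g,n}$ that attaches a fixed rational tail carrying $p_2,\dots,p_n$. By (R2) it identifies $W_{g,n}$ with $V_{g,2}$, compatibly with the classes $\Gamma$. So $W_{g,n}$ is non-degenerate for $g\geq2$. For $g=1$ use the analogous morphism $\Mb_{1,3}\to\Mb_{1,n}$.
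\end{proof}

\section{Sections of the cone of divisors}\label{sec:interior}

\begin{prop}\label{prop:divisors}
Let $W\subset V_{g,n}$ be non-degenerate and let $Q\in\Sym^2W$. Then $\theta(Q)$ is pseudoeffective if and only if $Q\geq0$.
\end{prop}

\begin{proof}
One direction is Proposition \ref{prop:nef}. Suppose that $\theta(Q)$ is pseudoeffective. Choose a general basis of $W$, and let $c$ be the dimension of $\Gamma$. The class $N\kappa^c$ is nef, so \eqref{eq:key} gives
\[
0\leq N\kappa^c\cdot\theta(Q)=Q(\varphi)\,(\Gamma\cdot\kappa^c).
\]
By Proposition \ref{prop:nonzero} we have $\Gamma\cdot\kappa^c>0$. Hence $Q(\varphi)\geq0$ on a dense subset of $W^\vee$, and so $Q\geq0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:div} and \ref{thm:psd}]
Apply Proposition \ref{prop:divisors} to the subspaces of Proposition \ref{prop:examples}.
\end{proof}

\section{Round sections supported in the boundary}\label{sec:bdry}

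In this section $g+n\geq3$. We write $P=\Mb_{1,1}$, whose coarse space is $\mathbb P^1$. For $g=h+j$ let
\[
\xi_j:\Mb_{h,n+j}\times P^j\longrightarrow\Mb_{g,n}
\]
attach elliptic tails at the last $j$ points. The image of $\xi_1$ is $\Delta_{1:\emptyset}$.

On $\Mb_g$ with $g\geq4$, the class $A=11\lambda-\delta$ is the pullback of an ample class under the morphism to the space of pseudostable curves. This morphism is the contraction of an extremal ray on which $\delta_{1:\emptyset}$ is negative \cite{HH}. Therefore
\begin{equation}\label{eq:ample}
A\text{ is nef, and }A-\epsilon\delta_{1:\emptyset}\text{ is ample for small }\epsilon>0.
\end{equation}
The same holds on $\Mb_{g,n}$ for $n\geq1$. Indeed, attaching a fixed smooth curve of genus two at each marked point is a finite morphism, and it pulls back $A$ and $\delta_{1:\emptyset}$ to the classes of the same name. When $n=0$ we assume $g\geq4$.

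\begin{prop}\label{prop:face}
Let $\alpha$ be a pseudoeffective class of dimension $m\geq j$ on $\Mb_{g,n}$, and suppose that
\[
\lambda^iA^{m-i}\cdot\alpha=0\qquad\text{for }0\leq i<j.
\]
Then $\alpha=\xi_{j*}(\beta\times P^j)$ for some pseudoeffective class $\beta$.
\end{prop}

\begin{proof}
First let $j=1$. We induct on $g$. For $g=0$ the statement is read as $\alpha=0$, and it holds because $A$ is then ample.

Write $\alpha$ as a limit of effective cycles. Split each of them into the components that are not contained in $\Delta_{1:\emptyset}$ and those that are. After passing to a subsequence, both parts converge, and we get $\alpha=\alpha'+\alpha''$. Put $H=A-\epsilon\delta_{1:\emptyset}$ as in \eqref{eq:ample}. For a subvariety $Z\not\subset\Delta_{1:\emptyset}$ of dimension $m$,
\[
(A^m-H^m)\cdot Z=\epsilon\sum_{i=0}^{m-1}A^iH^{m-1-i}\cdot(\delta_{1:\emptyset}\cdot Z)\geq0 .
\]
Hence $H^m\alpha'\leq A^m\alpha'\leq A^m\alpha=0$, and so $\alpha'=0$.

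The morphism $\xi_1$ is finite. The cycles approximating $\alpha''$ therefore lift to effective cycles of bounded degree, and $\alpha=\xi_{1*}\gamma$ with $\gamma$ pseudoeffective. We can write
\[
\gamma=\beta\times P+\beta'\times[\pt].
\]
Here $\beta$ is a positive multiple of the restriction of $\gamma$ to a fibre over $P$, and $\beta'$ is the pushforward of $\gamma$ to the first factor. Both are pseudoeffective.

Since $A=0$ on $P$, we have $A^m\beta'=A^m\alpha=0$. By induction, $\beta'$ is obtained from a pseudoeffective class by attaching a varying elliptic tail. In $\xi_{1*}(\beta'\times[\pt])$ we may attach the fixed tail first and the varying tail second. This puts that term in the required form and proves the case $j=1$.

For $j>1$, write $\alpha=\xi_{1*}(\beta\times P)$ as above. For $i\geq1$,
\[
\lambda^iA^{m-i}\cdot\alpha=\frac{i}{24}\,\lambda^{i-1}A^{m-i}\cdot\beta .
\]
So $\beta$ satisfies the hypothesis with $j-1$ in place of $j$, and we conclude by induction on $j$.
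\end{proof}

The pushforward $\xi_{j*}$ may have a kernel. The next proposition shows that certain nef classes do not see it. The group $S_j$ acts on $\Mb_{h,n+j}$ by permuting the last $j$ points.

\begin{prop}\label{prop:transfer}
Let $h\geq1$. On $\Mb_{h,n+j}$, let $M$ be the product of $\lambda_h\theta_d^h$ with some nef divisors, where $d\in V_{h,n+j}$. Let $\beta$ be any class of complementary dimension. If $\xi_{j*}(\beta\times P^j)$ is pseudoeffective, then
\[
\sum_{\sigma\in S_j}M\cdot\sigma_*\beta\geq0 .
\]
\end{prop}

\begin{proof}
First, $M$ pulls back to zero under the gluing morphism onto $\Delta_{1:\emptyset}\subset\Mb_{h,n+j}$. Indeed, $V_{1,1}=0$, so by (R2) the pullback of $\lambda_h\theta_d^h$ is $(\lambda_{h-1}\theta_{d'}^h)\times\lambda$. This vanishes by Proposition \ref{prop:vanish} if $h\geq2$, and because $\theta_{d'}=0$ if $h=1$.

We claim that for every class $\beta$,
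\begin{equation}\label{eq:excess}
\xi_{j*}(M\times P^j)\cdot\xi_{j*}(\beta\times P^j)=\Bigl(-\frac1{24}\Bigr)^j\sum_{\sigma\in S_j}M\cdot\sigma_*\beta .
\end{equation}
We use the formula for intersections of boundary strata \cite[Appendix A]{GP}. It expresses the left side as a sum over stable graphs with two ordered sets of $j$ edges, which together contain every edge. Each edge cuts off an unmarked subcurve of genus one. An edge belonging to both sets contributes the excess factor $-\psi-\psi'$, formed from the cotangent classes of its two branches.

Since $g+n\geq3$, distinct edges cut off disjoint subcurves. If the two sets of edges differ, then $M$ is pulled back to a locus with a further elliptic tail, and the term vanishes. If they agree, their orderings differ by some $\sigma\in S_j$. The product $M\cdot\sigma_*\beta$ already has top degree on $\Mb_{h,n+j}$, so only the cotangent classes on the tails contribute. Each gives a factor $-1/24$. This proves \eqref{eq:excess}.

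Now suppose that $\alpha=\xi_{j*}(\beta\times P^j)$ is pseudoeffective. It satisfies the hypothesis of Proposition \ref{prop:face}, because $A=0$ on each of the $j$ factors $P$. Hence $\alpha=\xi_{j*}(\widetilde\beta\times P^j)$ with $\widetilde\beta$ pseudoeffective. By \eqref{eq:excess}, the sum in the statement takes the same value on $\beta$ and on $\widetilde\beta$. On $\widetilde\beta$ it is non-negative, since $M$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointed}]
In all cases $g+n\geq4$. Write $k=j+1+a$ with $0\leq a\leq g+n-4$, where $0\leq j\leq g-1$ if $n\geq2$, and $1\leq j\leq g-2$ if $n=1$. Every $k$ in the statement can be written in this way.

Put $h=g-j$. The plane $W=W_{h,n+j}$ is defined, and $S_j$ fixes it pointwise. For $Q\in\Sym^2W$ set
\[
\alpha_Q=\xi_{j*}\bigl(\theta(Q)\kappa^a\times P^j\bigr).
\]
This class has codimension $k$, and it is pseudoeffective if $Q\geq0$.

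Conversely, suppose that $\alpha_Q$ is pseudoeffective. Choose a general basis of $W$, and apply Proposition \ref{prop:transfer} with $M=\lambda_h\theta_{d^1}^h\kappa^{g+n-4-a}$. The class $\theta(Q)\kappa^a$ is $S_j$-invariant, so \eqref{eq:key} gives
\[
0\leq j!\,Q(\varphi)\,(\Gamma\cdot\kappa^{g+n-4}).
\]
The last factor is positive by Propositions \ref{prop:examples} and \ref{prop:nonzero}. Thus $Q\geq0$, and \eqref{eq:section} holds.
\end{proof}

\section{Curves without marked points}\label{sec:unpointed}

When $n=0$, the group $S_j$ fixes only a line in $V_{h,j}$. We therefore use classes $\beta$ that are not symmetric. A factor $\psi_1$ in $M$ will remove the unwanted terms from the sum in Proposition \ref{prop:transfer}.

\begin{prop}\label{prop:five}
$\PEff^k(\Mb_g)$ has a round section for $g\geq6$ and $5\leq k\leq2g-7$.
\end{prop}

\begin{proof}
Write $k=2j-1+a$ with $a\in\{0,1\}$, and put $h=g-j$. Then $j\geq3$ and $h\geq3+a$. Let $\rho:\Mb_{h,2}\to\Mb_{h,j}$ attach, at the second point, a fixed smooth rational tail carrying $p_2,\dots,p_j$. For $Q\in\Sym^2V_{h,2}$ set
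\[
\beta_Q=\rho_*\bigl(\theta(Q)\kappa^a\bigr),\qquad\alpha_Q=\xi_{j*}(\beta_Q\times P^j).
\]
The class $\alpha_Q$ has codimension $j+(j-2)+1+a=k$, and it is pseudoeffective if $Q\geq0$.

Suppose that $\alpha_Q$ is pseudoeffective. Choose a general basis $d^1,d^2$ of $V_{h,2}$. Let $d\in W_{h,j}$ correspond to $d^1$ under (R2), and put
\[
M=\lambda_h\theta_d^h\,\psi_1\kappa^{h-3-a}.
\]
We have $\rho^*\kappa=\kappa$, $\rho^*\psi_1=\psi_1$, and $\rho^*\psi_i=0$ for $i\geq2$. Hence $M\cdot\sigma_*\beta_Q=0$ unless $\sigma$ fixes $1$. The permutations that fix $1$ preserve $M$. Proposition \ref{prop:transfer} and \eqref{eq:key} now give
\[
0\leq(j-1)!\,Q(\varphi)\,(\Gamma\cdot\psi_1\kappa^{h-3}),
\]
where the last product is taken on $\Mb_{h,2}$. That product is positive by Propositions \ref{prop:two} and \ref{prop:nonzero}, because $\psi_1$ is big. Thus $Q\geq0$.
\end{proof}

With only two tails, an elliptic bridge takes the place of the rational tail.

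\begin{prop}\label{prop:four}
$\PEff^4(\Mb_g)$ has a round section for $g\geq6$.
\end{prop}

\begin{proof}
Put $h=g-2\geq4$, and let $\eta:\Mb_{h-1,2}\times\Mb_{1,2}\to\Mb_{h,2}$ be as in \eqref{eq:bridge}. For $Q\in\Sym^2V_{h-1,2}$ set
\[
\beta_Q=\eta_*\bigl(\theta(Q)\times\Mb_{1,2}\bigr),\qquad\alpha_Q=\xi_{2*}(\beta_Q\times P^2).
\]
The class $\alpha_Q$ has codimension $4$, and it is pseudoeffective if $Q\geq0$.

Suppose that $\alpha_Q$ is pseudoeffective. Choose a general basis $d^1,d^2$ of $V_{h-1,2}$, and let $d\in V_{h,2}$ be the vector with $d'=d^1$. By generality its second entry $d_2$ is non-zero. Put $M=\lambda_h\theta_d^h\psi_1\kappa^{h-4}$.

For the transposition $\sigma$ we have $\sigma^*M=\lambda_h\theta_{\sigma d}^h\psi_2\kappa^{h-4}$. The class $\eta^*\psi_2$ comes from the factor $\Mb_{1,2}$, on which \eqref{eq:bridge} already supplies the class of a point. So $M\cdot\sigma_*\beta_Q=0$. By Proposition \ref{prop:transfer}, \eqref{eq:bridge} and \eqref{eq:key},
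\[
0\leq M\cdot\beta_Q=\frac{h\,d_2^2}{24}\,Q(\varphi)\,(\Gamma\cdot\psi_1\kappa^{h-4}),
\]
where the last product is taken on $\Mb_{h-1,2}$. As before that product is positive, and so $Q\geq0$.
\end{proof}

Propositions \ref{prop:five} and \ref{prop:four} together prove Theorem \ref{thm:unpointed}.

\end{document}
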